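\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The Ces\`aro and Kahane conditions]{A sharp comparison of the Ces\`aro and Kahane conditions for Beurling primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of $\alpha$ for which a Beurling number system can satisfy the prime number theorem with remainder $O(x/\log^{\alpha}x)$, have integers that obey Ces\`aro estimates of every logarithmic order, and still violate Kahane's $L^2$-condition. The range is $\alpha\le 5/2$. If the local density of the primes is at most $K$ times the usual one, it is $\alpha\le 3/2+(K/\pi)\sin(\pi/K)$. We also solve the problem for each fixed order of Ces\`aro summation.
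\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to determine how regular a generalized number system can be, both in its primes and in the averages of its integers, without satisfying Kahane's condition for the prime number theorem (PNT).

Following Beurling \cite{bd,beurling}, a system of \emph{generalized primes} $P$ is an unbounded real sequence $1<p_1\le p_2\le\cdots$. Its \emph{generalized integers} are $1$ and the finite products of the $p_k$, listed with multiplicity. We write $\pi(x)$ and $N(x)$ for the number of generalized primes and integers up to $x$.

Beurling proved that $\pi(x)\sim x/\log x$ whenever
\begin{equation}\label{beur}
N(x)=ax+O\left(\frac{x}{\log^{\beta}x}\right)
\end{equation}
with $a>0$ and $\beta>3/2$. His hypothesis has been weakened in two ways. Kahane \cite{kahane}, confirming a conjecture of Bateman and Diamond, replaced it by
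\begin{equation}\label{kah}
\int_1^\infty\left|\frac{(N(t)-at)\log t}{t}\right|^2\frac{\dd t}{t}<\infty .
\end{equation}
Schlage-Puchta and Vindas \cite{sv} replaced it by
\begin{equation}\label{riesz}
\int_1^x\frac{N(t)-at}{t}\left(1-\frac tx\right)^m\dd t=O\left(\frac{x}{\log^{\gamma}x}\right)
\end{equation}
for some integer $m\ge0$ and some $\gamma>3/2$. When $m$ is left unspecified, (\ref{riesz}) is written $N(x)=ax+O(x/\log^\gamma x)$ (C). See \cite{kahane2,zhang} for further extensions.

Debruyne, Schlage-Puchta and Vindas \cite[Thm.~1.1]{dsv} showed that the Ces\`aro condition does not imply Kahane's. They considered the systems
\begin{equation}\label{palpha}
P_\alpha=\{\Pi_C^{-1}(k)\}_{k\ge1},\qquad \Pi_C(x)=\int_1^x\frac{1-\cos(\log^\alpha y)}{\log y}\,\dd y,
\end{equation}
and proved that, for $1<\alpha<3/2$, these violate (\ref{kah}) although
\begin{equation}\label{ces}
N(x)=ax+O\left(\frac{x}{\log^n x}\right)\quad(\mathrm C)\qquad\text{for all }n\ge1
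\end{equation}
and
\begin{equation}\label{pnt}
\pi(x)=\Li(x)+O\left(\frac{x}{\log^\alpha x}\right).
\end{equation}
For $\alpha>3/2$ the system $P_\alpha$ satisfies (\ref{kah}), and the case $\alpha=3/2$ was left open. In the other direction, (\ref{pnt}) with a large enough $\alpha$ implies Beurling's condition, by a result of Diamond \cite{diamond1}; see also \cite{dv}, and \cite{bt,gk} for related results on multiplicative functions.

We shall find the exact range of $\alpha$. It depends on how strongly the primes may cluster. For $1<K<\infty$, let $\B_K$ be the class of systems such that, for every fixed $B>0$,
\begin{equation}\label{BK}
\pi(x+y)-\pi(x)\le (K+o(1))\frac{y}{\log x}\qquad\text{uniformly for }\ \frac{x}{\log^Bx}\le y\le x .
\end{equation}
Let $\B_\infty$ be the class of all systems. Every $P_\alpha$ belongs to $\B_2$. A system made of rational primes, each used at most $K$ times, belongs to $\B_K$. Put
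\[
c_K=\frac K\pi\sin\frac\pi K,\qquad c_\infty=1 .
\]

\begin{theorem}\label{main}
Let $1<K\le\infty$ and $\alpha>1$. There is a system in $\B_K$ that satisfies \eqref{ces} and \eqref{pnt} but violates \eqref{kah} if and only if $\alpha\le 3/2+c_K$.

Moreover, given $m\ge0$ and $\gamma>3/2$, there is a system in $\B_K$ that satisfies \eqref{riesz} and \eqref{pnt} but violates \eqref{kah} if and only if
\begin{equation}\label{range}
\alpha\le\frac32+c_K\qquad\text{and}\qquad \gamma\le\frac32+(m+1)\left(\frac12+c_K\right).
\end{equation}
\end{theorem}

The full range is therefore $1<\alpha\le5/2$. Within the class $\B_2$ of the earlier examples it is $1<\alpha\le 3/2+2/\pi=2.1366\ldots$. For $\alpha\le2$ one may write $x/\log x$ for $\Li(x)$ in (\ref{pnt}), as is done in \cite{dsv}. For $\alpha>2$ the main term $\Li(x)$ is forced by (\ref{ces}), see \cite[Thm.~4]{dv}.

Theorem \ref{main} is a consequence of the next two results.

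\begin{theorem}\label{examples}
Let $1<K\le\infty$ and $\alpha>1$. There are a system in $\B_K$ satisfying \eqref{pnt} and a constant $a>0$ such that:
\begin{itemize}
\item[(a)] \eqref{riesz} holds for every $m\ge0$ with $\gamma=\alpha-c_K+(m+1)(\alpha-1)$;
\item[(b)] $N(x)-ax$ is $O(x/\log^{\alpha-c_K}x)$, but not $o(x/\log^{\alpha-c_K}x)$;
\item[(c)] \eqref{kah} fails if $\alpha\le 3/2+c_K$.
\end{itemize}
If $K<\infty$, the system consists of rational primes, each used at most $\lceil K\rceil$ times.
\end{theorem}

\begin{theorem}\label{converse}
Let $1<K\le\infty$, $\alpha>1$, $m\ge0$ and $\gamma\ge1$. If a system in $\B_K$ satisfies \eqref{riesz} and \eqref{pnt}, then it satisfies \eqref{beur} for every
\[
\beta<\beta^*:=\max\left\{\min\{\gamma,\alpha-c_K\},\ \frac{\gamma+(m+1)(1-c_K)}{m+2}\right\}.
\]
\end{theorem}

Indeed, the single system of Theorem \ref{examples} with $\alpha=3/2+c_K$ proves all the existence assertions of Theorem \ref{main}. If $\gamma>3/2$ and (\ref{range}) fails, then $\beta^*>3/2$, so that even Beurling's condition holds. Theorem \ref{examples}, applied with $\beta^*+c_K$ in place of $\alpha$, also shows that $\beta^*$ is best possible whenever $\gamma\ge\alpha-c_K$.

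Our examples are built so that the primes in a long range reinforce one and the same high frequency. For $K=\infty$ we place the logarithms of the primes on nested lattices (Section \ref{seclattice}). For finite $K$ we keep and repeat the rational primes $p$ for which $p^{it}$ lies in an arc of length $2\pi/K$ (Section \ref{secrational}). Here the endpoint requires a careful choice of $t$. Oscillating perturbations on sparse blocks have been used for other purposes in \cite{bdv,vindas}, and we detect the irregularity of $N$ through large values of the zeta function, much as \cite{vindas} does for the M\"obius function. Constants of the shape of $c_K$ are familiar from mean value estimates for multiplicative functions, see for instance \cite{ten}. Theorem \ref{converse} is proved in Section \ref{secconverse}.

The lattice examples locate the threshold for unrestricted systems on a finer scale.

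\begin{theorem}\label{test}
Let $h:[0,\infty)\to(0,\infty)$ be non-increasing with $h(u)\ll h(2u)$. There is a system that satisfies \eqref{ces} and
\begin{equation}\label{pnth}
\pi(x)=\Li(x)+O\left(\frac{x\,h(\log x)}{\log x}\right)
\end{equation}
but violates \eqref{kah} if and only if $\int_0^\infty u^2h(u)^2\,\dd u=\infty$.
\end{theorem}

In the last section we answer the question raised in \cite[Remark 4.4]{dsv}.

\begin{theorem}\label{endpoint}
The system $P_{3/2}$ of \eqref{palpha} violates \eqref{kah}.
\end{theorem}

\subsection{Notation}
We normalize $\Li(x)=\int_1^x(1-1/y)\,\dd y/\log y$ and put $\Pi(x)=\sum_{n\ge1}\pi(x^{1/n})/n$. The zeta function of the system is $\zeta(s)=\int_{1^-}^\infty x^{-s}\dd N(x)=\exp\int_1^\infty x^{-s}\dd\Pi(x)$.

We mostly work in the variable $u=\log x$. The symbols $*$, $\exp^*$, $\|\cdot\|$ and $\Lap$ denote additive convolution, the convolution exponential, total variation and the Laplace transform, and $\hat\phi(t)=\int e^{-itu}\phi(u)\dd u$. Let $H$ be the indicator function of $[0,\infty)$. We put $E_0=\delta$ and $E_k(u)=u^{k-1}e^{-u}H(u)/(k-1)!$, so that $\Lap E_k(s)=(1+s)^{-k}$. We fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and write $\chi_y=\chi(\cdot-y)$.

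Functions $h$ as in Theorem \ref{test} are called \emph{moderate}. They satisfy $h(u-v)\ll(1+v)^Ch(u)$ for $0\le v\le u$ and some $C$, whence $h(u)\gg(1+u)^{-C}$ and $E_k*h\ll_k h$. Finally, $O(u^{-\infty})$ means $O_n((1+u)^{-n})$ for every $n$.

\section{Auxiliary lemmas}

To a system $P$ we attach the following measures on $[0,\infty)$:
\[
\dd\mu=e^{-u}\dd\Pi(e^u),\quad \dd\mu_0=\frac{1-e^{-u}}{u}\,\dd u,\quad \nu=\mu-\mu_0,\quad \lambda=u\nu,\quad \omega=\exp^*\nu .
\]
Then
\[
M(s):=\Lap\omega(s)=\frac{s\,\zeta(1+s)}{1+s},\qquad A(u):=e^{-u}N(e^u)=(H*\omega)(u).
\]
With $\Delta=A-aH$, Kahane's condition says that $u\Delta(u)\in L^2$.

Except in Lemma \ref{periodic}, we assume in this section that (\ref{pnt}) holds for some $\alpha>1$. Then $\Pi(x)-\pi(x)\ll\sqrt x$, and
\begin{equation}\label{mertens}
\mu[0,u]=\log(1+u)+O(1),\qquad |\lambda|[0,u]\ll1+u,\qquad |\omega|[0,u]\ll1+u .
\end{equation}
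The first two estimates follow by partial integration. The third follows from the first, since $\omega=(\delta-E_1)*\exp^*\mu$.

\subsection{From the primes to the Riesz means}
Put $D_k=E_k*\omega$ for $k\ge1$. Since $H=E_1+E_1*H$, we have
\begin{equation}\label{tele}
E_{k-1}*A=D_k+\dots+D_l+E_l*A,\qquad l\ge k\ge1 .
\end{equation}

\begin{lemma}\label{lemriesz}
The estimate \eqref{riesz} is equivalent to $(E_{m+1}*A)(u)=a+O(u^{-\gamma})$.
\end{lemma}

\begin{proof}
For $x=e^u$, the left side of (\ref{riesz}) is $x(\rho*\Delta)(u)$, where $\rho(u)=e^{-u}(1-e^{-u})^mH(u)$ and $\Lap\rho(s)=m!/((s+1)\cdots(s+m+1))$. The quotients $(s+j)/(s+1)$ and $(s+1)/(s+j)$ are the transforms of $\delta+(j-1)e^{-u}H$ and $\delta-(j-1)e^{-ju}H$. Convolution with these measures preserves the bound $O((1+u)^{-\gamma})$.
\end{proof}

\begin{lemma}\label{lemD}
Let $0<c\le1$ and suppose that $D_k(u)\ll_k u^{c-1-k(\alpha-1)}$ for every $k\ge1$. Then, for some $a>0$, \eqref{beur} holds with $\beta=\alpha-c$, and \eqref{riesz} holds for every $m\ge0$ with $\gamma=\alpha-c+(m+1)(\alpha-1)$.
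\end{lemma}

\begin{proof}
For large $l$ the function $D_l$ is integrable, and $(E_l*A)(u)=a-\int_u^\infty D_l$ with $a=M(0^+)$. Since $\nu[0,u]$ is bounded, so is $\log M(s)$ for $s>0$, and thus $a>0$. Now use (\ref{tele}) with $k=1$ and with $k=m+2$, taking $l$ large enough, and apply Lemma \ref{lemriesz}.
\end{proof}

Let $w$ be smooth and vanish on $(-\infty,0]$, and let $\tau$ be a measure which is periodic or supported in $[0,\infty)$. Writing $\tau=(1+\partial)^k(E_k*\tau)$ and iterating the identity $w(1+\partial)r=(1+\partial)(wr)-w'r$, we get
\begin{equation}\label{leib}
E_k*(w\tau)=\sum_{i=0}^k(-1)^i\binom ki E_i*\big(w^{(i)}\cdot(E_k*\tau)\big).
\end{equation}

The next lemma shows that only the large primes matter in estimating $D_k$. Its proof adapts an induction of Granville and Koukoulopoulos \cite[Sect.~4]{gk}. Put
\[
J_{k,\theta}(u)=\big(E_k*(\chi_{\theta u}\lambda)*\omega\big)(u).
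\]

\begin{lemma}\label{induction}
Let $k\ge1$ and let $h$ be moderate. If $J_{k,\theta}(u)\ll_\theta uh(u)$ as $u\to\infty$ for each $\theta\in(0,1/4)$, then $D_k\ll h$. In particular, $E_k*\lambda\ll h$ implies $D_k\ll h$.
\end{lemma}

\begin{proof}
Multiplication by $u$ is a derivation for convolution, so $u\omega=\lambda*\omega$. Also $uE_k=kE_{k+1}$. Hence
\[
uD_k(u)=k(E_1*D_k)(u)+\big(((1-\chi_{\theta u})\lambda)*D_k\big)(u)+J_{k,\theta}(u).
\]
Let $S(u)=\sup_{[0,u]}|D_k|/h$, which is finite. For $u\ge4$, the measure $(1-\chi_{\theta u})\lambda$ is supported in $[0,u/2]$ and has norm $O(\theta u+1)$. For large $u$ we therefore have
\[
|D_k(u)|/h(u)\le C(\theta+1/u)S(u)+C_\theta,
\]
with $C$ independent of $\theta$. Fixing $\theta<1/(4C)$, we find $S(u)\le S(u)/2+O(1)$, so $S$ is bounded.

If $E_k*\lambda\ll h$, then (\ref{leib}) gives
\begin{equation}\label{cut}
\sup|E_k*(\chi_{\theta u}\lambda)|\ll h(\theta u)\ll_\theta h(u),
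\end{equation}
and the hypothesis on $J_{k,\theta}$ follows from (\ref{mertens}).
\end{proof}

Both families of examples have the following form.

\begin{lemma}\label{periodic}
Let $h$ be moderate and let $\tau=\sum_jw_j\tau_j$ be a locally finite sum. Assume that the $w_j$ are smooth, that their supports are compact subsets of $[1,\infty)$ with bounded overlap, and that $w_j^{(i)}\ll_i1$ for each $i\ge0$. Assume that $\tau_j$ is a measure with period $\eta_j$, mean zero and variation $O(\eta_j)$ over a period, and that $\eta_j\ll h$ on the support of $w_j$. All bounds are uniform in $j$. If
\[
\pi(e^u)=\int_{[1,u]}\frac{e^v}{v}\,(\dd v+\dd\tau(v))+O(e^uu^{-\infty}),
\]
then \eqref{pnth} holds, and $E_k*\lambda=E_k*\tau+O(u^{-\infty})\ll_k h^k$ for every $k\ge1$.
\end{lemma}

\begin{proof}
The measure $\tau_j$ is the $k$th derivative of a periodic function of size $O(\eta_j^k)$, and $\partial^kE_k=(\delta-E_1)^{*k}$ has norm at most $2^k$. So $E_k*\tau_j\ll\eta_j^k$, and (\ref{leib}) gives $E_k*\tau\ll h^k$.

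The hypotheses imply $\pi(x)\ll x/\log x$, hence $\Pi(x)-\pi(x)\ll\sqrt x$. Partial integration gives
\[
e^u(E_1*\lambda)(u)=\int_{[0,u]}v\,\dd(\Pi-\Li)(e^v)=e^u(E_1*\tau)(u)+O(e^uu^{-\infty}).
\]
Dividing by $e^u$ and convolving with $E_{k-1}$ proves the assertion about $E_k*\lambda$. The middle expression is $O(e^uh(u))$, and another partial integration yields (\ref{pnth}).
\end{proof}

\subsection{Systems of bounded local density}
In $\B_K$ the last bound in (\ref{mertens}) can be improved after a slight smoothing. We use Plancherel's theorem in the manner of Hal\'asz \cite{halasz}.

\begin{proposition}\label{smooth}
Let $P\in\B_K$ with $K<\infty$, put $c=c_K$, and fix $\varepsilon,B>0$. For each large $U$ there is a measure $\omega_U$ on $[0,\infty)$ such that
\[
\sup_{[0,U]}|H*(\omega-\omega_U)|\ll U^{-B},\qquad |\omega_U|[0,U]\ll U^{c+\varepsilon},
\]
and $|\omega_U|(I)\ll |I|\,U^{c-1+\varepsilon}+U^{-B}$ for every interval $I\subset[U/2,U]$.
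\end{proposition}

\begin{proof}
We may assume $\varepsilon<1/2$ and prove the bounds with $4\varepsilon$ in place of $\varepsilon$. Put $V=U^\varepsilon$ and $\eta=U^{-B-2}$. Let $\nu_1$ and $\nu_2$ be the restrictions of $\nu$ to $[0,V]$ and $(V,U]$, and define
\[
q(u)=\eta^{-1}\nu_2(u-\eta,u],\qquad \omega_U=\exp^*\nu_1*\exp^*q .
\]
Write $q=q_+-q_-$ according to $\nu=\mu-\mu_0$. Both parts are supported in $[V,U+\eta]$. By (\ref{BK}) and (\ref{mertens}),
\[
0\le q_+(u)\le\frac{K+\varepsilon}{u},\qquad \int q_+=\log\frac UV+O(1),\qquad 0\le q_-(u)\ll\frac1u .
\]

On $[0,U]$ we have
\[
\omega-\omega_U=(\nu_2-q)*\int_0^1\exp^*(\nu_1+r\nu_2+(1-r)q)\,\dd r .
\]
The second factor has norm at most $\exp(\|\nu_1\|+\|\nu_2\|)\ll U^2$, and $|H*(\nu_2-q)|(u)\le|\nu_2|(u-\eta,u]\ll\eta$. This proves the first assertion.

We claim that
\begin{equation}\label{fourier}
\re\hat q(t)\le(c+\varepsilon)\log U+O(1),\qquad t\in\R .
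\end{equation}
For $|t|\le1$, partial integration and (\ref{pnt}) give $|\hat q(t)|\le|\hat\nu_2(t)|\ll1$. Let $|t|\ge1$, so that $\hat q_-(t)\ll1$. Put $y=\cos(\pi/K)$. The periodic function $(\cos\vartheta-y)_+$ has mean $(c-y)/K\le1$. Therefore
\begin{align*}
\re\hat q_+(t)&\le y\int q_++(K+\varepsilon)\int_V^{U+\eta}(\cos tu-y)_+\frac{\dd u}{u}\\
&\le(c+\varepsilon)\log(U/V)+O(1),
\end{align*}
which proves (\ref{fourier}).

Write $\exp^*q=\delta+F$ with $F\in L^1$. Then $uF=(uq)*\exp^*q$, and $uq$ is bounded. By (\ref{fourier}), convolution with $\exp^*q$ has norm $O(U^{c+\varepsilon})$ on $L^2$. Applying it to the restriction of $uq$ to $[0,Y]$, we get $\int_0^Y|uF|^2\ll YU^{2c+2\varepsilon}$, and so $\int_{Y/2}^Y|F|\ll U^{c+\varepsilon}$. As $F$ vanishes on $[0,V)$, dyadic summation gives $\int_0^U|F|\ll U^{c+2\varepsilon}$. Inserting this in the identity for $uF$, we also get $F(u)\ll U^{c+2\varepsilon}/u$ for almost all $u\le U$.

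Finally, $\|\exp^*\nu_1\|\ll V^2=U^{2\varepsilon}$, which gives the second assertion. Weighting by $e^{u/V}$ shows that
\[
|\exp^*\nu_1|[U/4,\infty)\le e^{-U/(4V)}\exp(e\|\nu_1\|)=O(U^{-\infty}).
\]
Together with $\|\exp^*q\|\ll U^2$ and the bound for $F$ on $[U/4,U]$, this gives the third.
\end{proof}

Since $E_k=E_{k-1}*(\delta-E_1)*H$, the proposition with $U=u$ shows that, for $P\in\B_K$ with $K<\infty$ and any fixed $\varepsilon,B>0$,
\begin{equation}\label{Jbound}
J_{k,\theta}(u)\ll u^{c_K+\varepsilon}\sup_{[0,u]}|E_k*(\chi_{\theta u}\lambda)|+u^{1-B}.
\end{equation}

\section{Examples on lattices: Proof of Theorem \ref{test}}\label{seclattice}

Let $h$ be moderate, with $h(u)\ll u^{1-\alpha}$ for some $\alpha>1$. For $j\ge1$, let $\eta_j$ be the largest of the numbers $1,\frac12,\frac14,\dots$ not exceeding $h(2^j)$, and put
\[
w_j=\chi_{2^{j-1}}-\chi_{2^j},\qquad \sigma_j=\eta_j\sum_{l\in\mathbb Z}\delta_{l\eta_j}.
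\]
The function $w_j$ is non-negative and supported in $[2^{j-1},2^j+1]$, and $\sum_jw_j=\chi_1$. As in Diamond's discretization \cite{diamond2}, we define a system by taking integer parts:
\begin{equation}\label{lattice}
\pi(e^u)=\Big\lfloor\sum_{j\ge1}\int_{[1,u]}\frac{e^v}{v}\,w_j(v)\,\dd\sigma_j(v)\Big\rfloor .
\end{equation}

\begin{proposition}\label{proplattice}
The system \eqref{lattice} satisfies \eqref{pnth} and the conclusions of Lemma \ref{lemD} with $c=1$. Moreover, $\int_n^{n+1}\Delta(u)^2\,\dd u\gg h(n)^2$ for all large integers $n$.
\end{proposition}

\begin{proof}
Lemma \ref{periodic}, with $\tau_j=\sigma_j-\dd u$, gives (\ref{pnth}) and $E_k*\lambda\ll h^k$. By Lemma \ref{induction}, $D_k\ll h^k$ for all $k$, so Lemma \ref{lemD} applies.

Let $[n,n+1]\subset[2^{j-1},2^j]$. The lattices $\eta_i\mathbb Z$ increase with $i$, so every generalized prime up to $\exp(2^j)$ has its logarithm in $\eta_j\mathbb Z$. The same is then true of the generalized integers up to $\exp(2^j)$. Thus $N(e^u)$ is constant on each of the $1/\eta_j$ open lattice intervals in $[n,n+1]$. On such an interval $\Delta'=-A\le-a/2$ when $n$ is large, so the integral of $\Delta^2$ over it is at least $a^2\eta_j^3/48$. As $\eta_j\asymp h(n)$, the result follows.
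\end{proof}

The choice $h(u)=(1+u)^{1-\alpha}$ proves Theorem \ref{examples} for $K=\infty$.

\begin{proof}[Proof of Theorem \ref{test}]
Suppose that $\int u^2h^2=\infty$, and let $h_1(u)=\min\{h(u),1/(1+u)\}$, which is moderate. Then $\int u^2h_1^2=\infty$ as well. Indeed, either $h_1=h$ eventually, or $h_1(U)=1/(1+U)$ for arbitrarily large $U$, and for these $U$ we have $\int_{U/2}^Uu^2h_1^2\gg U$. Proposition \ref{proplattice}, applied to $h_1$, provides the required system.

Suppose that $\int u^2h^2<\infty$ and that a system satisfies (\ref{ces}) and (\ref{pnth}). Then $h(u)\ll u^{-3/2}$, so (\ref{pnt}) holds with $\alpha=5/2$. Partial integration gives $E_1*\lambda\ll h$, and Lemma \ref{induction} gives $D_k=E_{k-1}*D_1\ll h$ for every $k$. By Lemma \ref{lemriesz} and (\ref{tele}), $\Delta(u)\ll h(u)+u^{-2}$, and (\ref{kah}) follows.
\end{proof}

\section{Examples from rational primes: Proof of Theorem \ref{examples}}\label{secrational}

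In this section $1<K<\infty$, $c=c_K$, and $p$ runs over the rational primes. We write $L(x)=\exp(\log^{1/4}x)$. Arcs are subsets of $\R/2\pi\mathbb Z$.

\subsection{The choice of a frequency}
We need values of $t$ for which the small primes have prescribed phases while all the other primes are equidistributed. It is essential that the constant below does not depend on $X$.

\begin{lemma}\label{frequency}
There is an absolute constant $C$ such that, for every $X\ge3$, there are arbitrarily large $t$ with the following two properties.
\begin{itemize}
\item[(i)] $|\cos(t\log p)-c|<1/X$ for all $p\le X$.
\item[(ii)] For all $x\ge X$ and all arcs $I$,
\[
\bigg|\sum_{X<p\le x}1_I(t\log p)-\int_X^x1_I(t\log y)\frac{\dd y}{\log y}\bigg|\le\frac{Cx}{L(x)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We look for $t$ in $[T,2T]$ with $T$ large, and put $Z=\exp(\log^3T)$. All implied constants in this proof are absolute.

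If $x\ge Z$, the set of $y\in(X,x]$ with $t\log y\in I$ consists of $O(T\log x)$ intervals, and $T\le\exp(\log^{1/3}x)$. So (ii) follows, for every $t\in[T,2T]$, from the classical PNT with remainder $O(x\exp(-c_0\sqrt{\log x}))$.

If $x\le Z$, then $T\ge L(x)$. Partial integration and the classical PNT show that the integral in (ii) equals $(|I|/2\pi)\#\{X<p\le x\}+O(x/L(x))$. We must therefore bound the discrepancy of the points $t\log p$, $X<p\le x$. It suffices to do so at the points $x_0=X$, $x_{r+1}=x_r+x_r/L(x_r)$, of which any interval $[x,2x]$ contains $O(L(x))$. Put
\[
W_r(t)=\frac{L(x_r)}{x_r}\sum_{1\le l\le L(x_r)}\bigg|\sum_{X<p\le x_r}p^{ilt}\bigg| .
\]
By the Erd\H os--Tur\'an inequality \cite[Ch.~1]{mont}, the unnormalized discrepancy at $x_r$ is $\ll(1+W_r(t))x_r/L(x_r)$. It is thus enough to find $t$ satisfying (i) and $\sum_{x_r\le Z}W_r(t)\ll1$.

By the mean value theorem for Dirichlet polynomials \cite[Ch.~7]{mont}, each inner sum in $W_r$ has mean square $O(x_r+x_r^2/T)$ on $[T,2T]$. So $W_r$ has mean $O(L(x_r)^2(x_r^{-1/2}+T^{-1/2}))$. Since $L(Z)=T^{o(1)}$, we obtain, for any $Y\ge X$,
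\begin{equation}\label{tail}
\frac1T\int_T^{2T}\sum_{Y<x_r\le Z}W_r(t)\,\dd t\ll Y^{-1/4}+T^{-1/4}.
\end{equation}

For fixed $Y$, the Kronecker--Weyl theorem says that $(p^{it})_{p\le Y}$, $t\in[T,2T]$, becomes equidistributed on the torus as $T\to\infty$. The sum $\sum_{x_r\le Y}W_r$ is a continuous function of the coordinates with $X<p\le Y$. By orthogonality, its Haar mean is at most $\sum_rL(x_r)^2x_r^{-1/2}\le C_0$, with $C_0$ absolute. It is therefore less than $2C_0$ on an open set of measure at least $1/2$. Condition (i) involves only the other coordinates and defines an open set of measure $d>0$, where $d$ does not depend on $Y$. Hence both conditions hold on a proportion at least $d/2-o(1)$ of $[T,2T]$. If we choose first $Y$ and then $T$ large enough, (\ref{tail}) shows that the remaining sum exceeds $1$ on a proportion less than $d/4$. A suitable $t$ therefore exists.
\end{proof}

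\subsection{The construction}
Let $G$ be $K$ times the indicator function of the arc $[-\pi/K,\pi/K]$. It has mean $1$, and its other Fourier coefficients are $g_l=\sin(l\pi/K)/(l\pi/K)$. Thus
\[
g_{\pm1}=c,\qquad c':=\max_{l\ge2}|g_l|<c .
\]
We also need an integer-valued substitute for $G$. Let $K'=\lceil K\rceil$, so that $c_{K'}\ge c$. Let $G^*$ be $K'$ times the indicator function of the arc of length $2\pi/K'$ centred at $\arccos(c/c_{K'})$. Then $G^*$ has mean $1$, and both $G(\vartheta)\cos\vartheta$ and $G^*(\vartheta)\cos\vartheta$ have mean $c$.

Set $X_1=3$. Given $X_j$, apply Lemma \ref{frequency} with $X=X_j$ and choose $t_j>X_j$ so large that
\[
U_j:=t_j^{1/(\alpha-1)}\ge\log^5t_j+2 .
\]
Then set $X_{j+1}=\exp(U_j^2)$. Define
\[
w_j(u)=\chi(u-\log t_j)\chi(U_j-u),\qquad \tau(u)=\sum_jw_j(u)\big(G(t_ju)-1\big).
\]
Put $f(2)=f(3)=1$ and
\[
f(p)=\begin{cases}G^*(t_j\log p),&X_j<p\le t_j,\\ 1+\tau(\log p),&t_j<p\le X_{j+1}.\end{cases}
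\]
Our system is given by $\pi(x)=\lfloor\sum_{p\le x}f(p)\rfloor$. The multiplicity $b_p$ of $p$ is $\lfloor f(p)\rfloor$ or $\lceil f(p)\rceil$. In particular $0\le b_p\le K'$, and $b_p=f(p)$ for $X_j<p\le t_j$.

Apply Lemma \ref{frequency}(ii) and partial summation on each of the $O(\log x)$ blocks $(X_j,X_{j+1}]$ that meet $[1,x]$. For $x\le t_j$ we have $\int_{X_j}^x(G^*(t_j\log y)-1)\dd y/\log y\ll x/t_j\le1$. Hence
\begin{equation}\label{model}
\pi(x)=\int_1^{\log x}\frac{e^v}{v}(1+\tau(v))\,\dd v+O\left(\frac{x\log x}{L(x)}\right).
\end{equation}
Since $1+\tau\le K$, the system belongs to $\B_K$. Lemma \ref{periodic} applies with $h(u)=(1+u)^{1-\alpha}$ and $\eta_j=2\pi/t_j$, and gives (\ref{pnt}).

\subsection{The zeta function}
We now let $j\to\infty$, drop the index $j$, and put $V=\log^5t=U^{o(1)}$. Implied constants do not depend on $j$.

\begin{lemma}\label{zeta}
Fix $\theta\in(0,1)$. Let $z=1/u+iy$, where $1\le u\le U/\theta$ and $|y|\le t/2$. Then
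\begin{align}
|M(z+ilt)|&\le U^{o(1)}(1+1/|z|)^{|g_l|}&&\text{for integers }1\le l\le U,\label{z1}\\
|M(z+it)|&\asymp|z|^{-c}&&\text{if }|z|\le1/V,\label{z2}\\
|\zeta^{(n)}(1+1/U+it)|&\asymp_nU^{n+c}&&\text{for }n\ge0 .\label{z3}
\end{align}
\end{lemma}

\begin{proof}
Let $s=z+ilt$, so that $|M(s)|\asymp|\zeta(1+s)|$. We first show that, for fixed $n\ge0$,
\begin{equation}\label{logzeta}
(-1)^n(\log\zeta)^{(n)}(1+s)=\sum_{p\le e^V}\frac{b_p\log^np}{p^{1+s}}+g_l\int_V^Uv^{n-1}e^{-zv}\dd v+O(1+U^{n-1}).
\end{equation}
The higher prime powers contribute $O(1)$. By (\ref{model}), the primes $p>e^V$ contribute
\[
\int_V^\infty(1+\tau(v))v^{n-1}e^{-sv}\dd v+O\left(|s|\int_V^\infty v^{n+1}e^{-v^{1/4}}\dd v\right).
\]
The error is $o(1)$, because $|s|\le t^{O(1)}$. In the main term, the summand $1$ gives $O((1+U^{n-1})/t)$ by partial integration. The later blocks of $\tau$ lie in $v\ge U^2$ and give $o(1)$. On $[V,U]$ we may replace $w$ by $1$, at a cost $O(U^{n-1})$, and expand $G-1$ in its Fourier series. The term of index $l$ is the integral in (\ref{logzeta}). A term of index $r\ne l$ is $O(|g_r|(1+U^{n-1})/(|r-l|t))$, and $\sum_{r\neq l}|g_r|/|r-l|\ll1$. This proves (\ref{logzeta}).

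Take $n=0$. The sum in (\ref{logzeta}) is $O(\log V)$. The integral is $O(1)$ if $|z|>1/V$. Otherwise it is $-\log(V|z|)+O(1)$, since $|z|\ge\theta/U$. This gives (\ref{z1}).

If $l=1$ and $|z|\le1/V$, replacing $s$ by $it$ changes the sum by $O(|z|V)=O(1)$. So (\ref{z2}) will follow from
\begin{equation}\label{small}
\sum_{p\le e^V}\frac{b_p\cos(t\log p)}{p}=c\log V+O(1).
\end{equation}
By Lemma \ref{frequency}(i) and (\ref{mertens}), the primes $p\le X$ contribute $c\log\log X+O(1)$. For the others we may replace $b_p$ by $f(p)$. This changes nothing for $p\le t$. For $p>t$ it costs $O(1)$, because $b_p-f(p)$ has bounded partial sums and $\cos(t\log x)/x$ has variation $O(1)$ on $[t,\infty)$. Apart from the range $t<p\le et$, which contributes $O(1)$, the numerator is now $\Phi(t\log p)$ with $\Phi=G^*\cos$ or $\Phi=G\cos$. Both functions are bounded and piecewise monotone, hence superpositions of indicators of arcs, and both have mean $c$. Lemma \ref{frequency}(ii) and partial summation show that the primes $X<p\le e^V$ contribute $c\log(V/\log X)+O(1)$. This proves (\ref{small}), hence (\ref{z2}) and the case $n=0$ of (\ref{z3}).

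For $n\ge1$, $l=1$ and $z=1/U$, the right side of (\ref{logzeta}) is
\[
\left(c\int_0^1v^{n-1}e^{-v}\dd v+o(1)\right)U^n .
\]
Now $(-1)^n\zeta^{(n)}/\zeta$ is a polynomial with positive coefficients in the $(-1)^r(\log\zeta)^{(r)}$, $1\le r\le n$, homogeneous of weight $n$. So (\ref{z3}) holds for all $n$.
\end{proof}

\subsection{The upper bounds}
We prove that, for fixed $k\ge1$ and $\theta\in(0,1/4)$,
\begin{equation}\label{Jsharp}
J_{k,\theta}(u)\ll u^{c-k(\alpha-1)} .
\end{equation}
By Lemmas \ref{induction} and \ref{lemD}, this gives (a) and the $O$-estimate in (b).

By Lemma \ref{periodic} and (\ref{leib}), $\sup|E_k*(\chi_{\theta u}(\lambda-\tau))|=O(u^{-\infty})$. So we may replace $\lambda$ by $\tau$ in $J_{k,\theta}(u)$, with an error $O(u^{-\infty})$. For large $u$, the interval $[\theta u,u]$ meets the support of at most one $w_j$. If it meets none, we are done. Otherwise we drop the index $j$, note that $u\le U/\theta$, and put $W=\chi_{\theta u}w$.

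As in the proof of Lemma \ref{periodic}, $E_k*(\chi_{\theta u}\tau)\ll t^{-k}$ on $[0,u]$. If $u\le\sqrt U$, then $t^{-k}\le u^{-2k(\alpha-1)}$, and (\ref{Jsharp}) follows from (\ref{Jbound}).

Let $u>\sqrt U$. Expand $G-1$ in its Fourier series and apply Laplace inversion to each term. With $z=1/u+iy$, this gives
\[
J_{k,\theta}(u)=\sum_{l\ne0}\frac{g_l}{2\pi}\int_{\R}\frac{\Lap W(z)\,M(z+ilt)}{(1+z+ilt)^k}\,e^{(z+ilt)u}\,\dd y+O(u^{-\infty}).
\]
Each derivative of $W$ of positive order has $L^1$-norm $O(1)$, so $\Lap W(z)\ll_n|z|^{-1}(1+|y|)^{-n}$ for every $n$. Also $|1+z+ilt|^{-1}\ll(1+|y|)/(|l|t)$. By conjugate symmetry, the series is therefore
\[
\ll_n t^{-k}\sum_{l\ge1}\frac1{l^2}\int_{\R}\frac{|M(z+ilt)|}{|z|(1+|y|)^n}\,\dd y .
\]
We split the last sum of integrals into three parts. Where $l>U$ or $|y|>t/2$, the bound $|M(z+ilt)|\le\zeta(1+1/u)\ll u$ gives $O(\log u)$ if $n$ is large. Where $l=1$ and $|z|\le1/V$, (\ref{z2}) gives $O(\int|z|^{-1-c}\dd y)=O(u^c)$. By (\ref{z1}), the rest is at most $U^{o(1)}u^{c'}\ll u^c$. Since $t^{-k}\ll u^{-k(\alpha-1)}$, we obtain (\ref{Jsharp}).

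\subsection{The lower bounds}
We have $\Lap\Delta(s)=\zeta(1+s)/(1+s)-a/s$. Differentiate $n\ge1$ times at $s=1/U+it$. By (\ref{z3}), the term $\zeta^{(n)}(1+s)/(1+s)$ dominates all the others. Hence, along the sequence $U=U_j$,
\begin{equation}\label{lower}
\int_0^\infty u^n|\Delta(u)|e^{-u/U}\dd u\gg_n\frac{U^{n+c}}{t}=U^{n+1+c-\alpha}.
\end{equation}
If $\Delta(u)=o(u^{c-\alpha})$, the left side is $o(U^{n+1+c-\alpha})$ for $n>\alpha$, which is impossible. This proves (b).

If $u\Delta\in L^2$, apply the Cauchy--Schwarz inequality on $[u_0,\infty)$ with $u_0$ arbitrarily large. It shows that the left side of (\ref{lower}) is $o(U^{1/2})$ for $n=1$. This forces $2+c-\alpha<1/2$, which proves (c) and completes the proof of Theorem \ref{examples}. \qed

\section{Proof of Theorem \ref{converse}}\label{secconverse}

Put $c=c_K$ and $k=m+1$, and let $\varepsilon>0$ be small. By Lemma \ref{lemriesz},
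\begin{equation}\label{hyp}
(E_k*A)(u)=a+O(u^{-\gamma}).
\end{equation}

Partial integration in (\ref{pnt}) gives $E_1*\lambda\ll u^{1-\alpha}$. Lemma \ref{induction} then yields $D_1\ll u^{c-\alpha+\varepsilon}$: directly if $K=\infty$, and through (\ref{cut}) and (\ref{Jbound}) if $K<\infty$. The same bound holds for each $D_l=E_{l-1}*D_1$. From (\ref{tele}) and (\ref{hyp}) we get
\[
\Delta(u)\ll u^{c-\alpha+\varepsilon}+u^{-\gamma},
\]
which accounts for the first term in $\beta^*$.

For the second term we use a standard Tauberian smoothing (compare \cite[Thm.~5.1]{dsv}). For large $u$ and $0\le y\le1$ we have
\begin{equation}\label{lip}
A(u+y)-A(u)\ge-C\big(yu^{c-1+\varepsilon}+u^{-\gamma}\big).
\end{equation}
If $K<\infty$, this follows from Proposition \ref{smooth} with $U=u+1$ and $B=\gamma$. If $K=\infty$, we use the inequality $A(u+y)\ge e^{-y}A(u)$. It first gives $A(u)\ll(E_k*A)(u+1)\ll1$, and then (\ref{lip}).

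Let $\phi\ge0$ be smooth with integral $1$ and support in $(0,1)$ or in $(-1,0)$. For $0<\eta\le1$ put $\phi_\eta=\eta^{-1}\phi(\cdot/\eta)$. By (\ref{hyp}),
\[
(\phi_\eta*A)(u)=\big(((1+\partial)^k\phi_\eta)*(E_k*A)\big)(u)=a+O(\eta^{-k}u^{-\gamma}).
\]
Combining (\ref{lip}) with the two choices of $\phi$, we find $\Delta(u)\ll\eta^{-k}u^{-\gamma}+\eta u^{c-1+\varepsilon}$. The choice $\eta=u^{-(\gamma+c-1)/(k+1)}$ gives
\[
\Delta(u)\ll u^{-(\gamma+k(1-c))/(k+1)+\varepsilon}.
\]
This proves Theorem \ref{converse}, and with it Theorem \ref{main}. \qed

\section{On the example $P_{3/2}$. Proof of Theorem \ref{endpoint}}

We use the following facts about $P_{3/2}$ from \cite[Thm.~3.1 and Sect.~4]{dsv}. Its zeta function is a positive constant multiple of
\[
\frac{e^{-\mathcal K(s)+Q(s)}}{s-1},\qquad Q(s)=\int_1^\infty x^{-s}\,\dd(\Pi-\Pi_C)(x),
\]
where $\mathcal K$ is entire and $Q$ is analytic for $\re s>1/2$. As $t\to\infty$,
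\[
|e^{-\mathcal K(1+it)}|\asymp t,\qquad |\mathcal K'(1+it)|\asymp t^{1/2},\qquad Q'(1+it)\ll\log t .
\]
Consequently $|(\zeta(1+it)/t)'|\asymp t^{-1/2}e^{\re Q(1+it)}$ for large $t$. By \cite[Lemma 2.2]{dsv}, Kahane's condition would make this function square integrable at infinity. It thus suffices to prove that
\begin{equation}\label{jensen}
\int_T^{2T}e^{2\re Q(1+it)}\frac{\dd t}{t}\gg1,\qquad T\ge1 .
\end{equation}

Let $\phi\ge0$ be smooth with integral $1$ and support in $(1,2)$. For $T\ge1$ we have $\hat\phi(T\log x)\ll1/(1+\log x)$, and this majorant is integrable against $x^{-1}\dd(\Pi+\Pi_C)(x)$. Applying Fubini's theorem on $\re s=\sigma>1$ and letting $\sigma\to1^+$, we obtain
\[
\frac1T\int_{\R}Q(1+it)\,\phi(t/T)\,\dd t=\int_1^\infty\frac{\hat\phi(T\log x)}{x}\,\dd(\Pi-\Pi_C)(x)=O(1).
\]
Jensen's inequality for the probability measure $\phi(t/T)\dd t/T$ now gives (\ref{jensen}). \qed

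\end{document}
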